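\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\sR}{{\rightarrow}}
\newcommand{\sL}{{\leftarrow}}
\newcommand{\sB}{{\leftrightarrow}}

\begin{document}

\title[Markov equivalence classes with latent variables]
{On the number and size of Markov equivalence classes in the presence of latent variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
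The conditional independences of a causal model with latent variables are described by a maximal ancestral graph (MAG), which they determine up to Markov equivalence. We find the number of MAGs on $n$ labeled vertices, and the number of their Markov equivalence classes, up to a factor $1+o(1)$. The two numbers are asymptotically equal and grow like $2^{cn^2+O(n)}$ for an explicit constant $c\approx0.60245$. In particular, almost every MAG is the only element of its class, which is false for directed acyclic graphs. We obtain this by showing that almost every MAG consists of three layers of a specific form. We also determine the growth rate of every integer moment of the class size. Although the size equals one with high probability, its expectation is $2^{(2/3-c+o(1))n^2}$.
\end{abstract}

\maketitle

\section{Introduction}

How much of a causal structure is determined by the conditional independences among the observed variables? Graphs which encode the same independences form a \textbf{Markov equivalence class} (MEC). The number of classes is the number of hypotheses that independence tests can tell apart, and the size of a class measures the ambiguity that remains. When all variables are observed, the relevant graphs are directed acyclic graphs (DAGs). Schmid and Sly \cite{SS} proved that the ratio between MECs and DAGs on $n$ vertices converges to a positive constant, and that the class size of a uniformly random DAG has bounded moments. Still, only about one DAG in $13.65$ is fully identified \cite{St}.

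In most applications some variables are not observed. The role of DAGs is then taken by the \textbf{maximal ancestral graphs} (MAGs) of Richardson and Spirtes \cite{RS}. Their MECs correspond exactly to the independence models obtained from DAGs with any number of latent variables. As far as we know, not even the leading term of the logarithm of the number of MAGs, or of their classes, has been determined. Jahn, Eberhardt and Schulman \cite{JES} showed that classes have size $2^{\Omega(n^2)}$ in the larger family of acyclic directed mixed graphs, both typically and in expectation. They left open whether classes of MAGs are smaller.

We answer these questions. We give an asymptotic formula for the number of MAGs and of their MECs, and we prove that the ratio between the two tends to $1$ exponentially fast. Thus, for almost every MAG, conditional independences determine all ancestral relations among the observed variables. The expected class size is nevertheless $2^{\Theta(n^2)}$, and we compute its exponent.

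\subsection{Model and results}

A \textbf{mixed graph} $G$ on $[n]=\{1,\dots,n\}$ assigns to each pair of distinct vertices a \textbf{state}
\[
G(u,v)\in S:=\{0,\sR,\sL,\sB\}.
\]
The four states mean that $u,v$ are non-adjacent, that $u\to v$, that $u\leftarrow v$, and that $u\lr v$. So $G(v,u)$ is the mirror image of $G(u,v)$. We call $u$ an ancestor of $v$ if $u=v$ or there is a directed path from $u$ to $v$. The graph is \textbf{ancestral} if no edge $\{u,v\}$ has an arrowhead at $u$ while $u$ is an ancestor of $v$. An inner vertex of a path is a \textbf{collider} if both incident edges of the path have an arrowhead at it. A path is \textbf{inducing} if each inner vertex is a collider and an ancestor of one of the endpoints. A MAG is an ancestral graph with no inducing path between non-adjacent vertices.

Two vertices outside a set $Z$ are $m$-connected given $Z$ if they are joined by a path whose colliders are ancestors of vertices in $Z$, and whose other inner vertices avoid $Z$. Two MAGs are Markov equivalent if they have the same $m$-connections. We write $M(G)$ for the class of $G$, and call $G$ \textbf{essential} if $M(G)=\{G\}$. Let $\cA_n$ be the set of MAGs on $[n]$, let $\cM_n$ be the set of their classes, and let $\cM_n^{\rm Ess}$ be the set of classes of size one. We denote the uniform law on $\cA_n$ by $\PP_n$, and its expectation by $\EE_n$.

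All logarithms are to base $2$. Set
\begin{equation}\label{eq:const}
\gamma:=\log\frac32,\qquad \alpha:=\frac{\gamma}{4\gamma+1}\approx0.17515,\qquad c:=\frac12+\frac{\gamma^2}{4\gamma+1}\approx0.60245,
\end{equation}
as well as $(\alpha_1,\alpha_2,\alpha_3):=(\alpha,1-2\alpha,\alpha)$ and $b:=-\sum_i\alpha_i\log\alpha_i-\alpha_2/2$. Our main result is the following.

\begin{theorem}\label{thm:count}
There exists $\delta>0$ such that each of $|\cA_n|$, $|\cM_n|$ and $|\cM_n^{\rm Ess}|$ equals $(1+O(2^{-\delta n}))\,T_n$, where
\begin{equation}\label{eq:T}
T_n:=\sum_{n_1+n_2+n_3=n}\binom{n}{n_1,n_2,n_3}\,3^{n_2(n_1+n_3)}\,2^{n_1n_3+\binom{n_2}{2}}=\Theta\big(n^{-1}2^{cn^2+bn}\big).
\end{equation}
In particular, $|\cM_n|/|\cA_n|\to1$ and $\PP_n(|M(G)|>1)=O(2^{-\delta n})$.
\end{theorem}

The last probability cannot decay faster than exponentially. Indeed, a MAG with an isolated edge is not essential, and such graphs have probability at least $|\cA_{n-2}|/|\cA_n|=2^{-O(n)}$. Note also that there are at most $n!\,2^{\binom n2}$ DAGs. Hence at most a fraction $2^{-(c-1/2+o(1))n^2}$ of all classes can be explained without latent variables.

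The sum in \eqref{eq:T} reflects the shape of a typical MAG. Consider the matrix of sets of states
\begin{equation}\label{eq:Lambda}
\Lambda:=\begin{pmatrix}
\{0\}&\{0,\sR,\sB\}&\{0,\sR\}\\
\{0,\sL,\sB\}&\{0,\sB\}&\{0,\sR,\sB\}\\
\{0,\sL\}&\{0,\sL,\sB\}&\{\sB\}
\end{pmatrix}.
\end{equation}
A \textbf{layering} of $G$ is an ordered partition $(V_1,V_2,V_3)$ of $[n]$, with empty parts allowed, such that $G(u,v)\in\Lambda(i,j)$ for all distinct $u\in V_i$ and $v\in V_j$. If one exists, we call $G$ \textbf{layered}. In words, $V_1$ spans no edges, $V_3$ is a bidirected clique, directed edges lead to a later layer, and no bidirected edge joins $V_1$ to $V_3$. There are exactly $T_n$ pairs consisting of a mixed graph and one of its layerings. Let $\QQ_n$ be the uniform law on these pairs. Under $\QQ_n$, given the layers, the states are independent and uniform on the sets in \eqref{eq:Lambda}.

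\begin{theorem}\label{thm:structure}
There exists $\delta>0$ such that $\PP_n$ is within total variation distance $O(2^{-\delta n})$ of the law of the graph under $\QQ_n$. With $\PP_n$-probability $1-O(2^{-\delta n})$, the graph has a layering in which $V_1$ is the set of vertices without parents and $V_3$ is the set of vertices without children. The differences $|V_i|-\alpha_in$ are tight as $n\to\infty$.
\end{theorem}

So a typical MAG has no directed path with three edges, whereas a typical DAG has directed paths of linear length \cite{McK}. The two models also differ in the moments of the class size.

\begin{theorem}\label{thm:moments}
For every integer $q\geq1$,
\begin{equation}
\lim_{n\to\infty}\frac{1}{n^2}\log\EE_n\big[|M(G)|^q\big]=\frac{(q+1)^2}{4q+2}-c .
\end{equation}
For $q=1$, the limit is $2/3-c\approx0.06421$.
\end{theorem}

To model selection bias as well, one allows undirected edges, provided that no edge has an arrowhead at an endpoint of an undirected edge \cite{RS}. This does not affect the enumeration.

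\begin{corollary}\label{cor:selection}
Theorems \ref{thm:count} and \ref{thm:structure} remain true when MAGs may contain undirected edges.
\end{corollary}

\begin{remark}
It is the MAG that is identified in Theorem \ref{thm:count}, not the underlying DAG with latent variables, which is never unique. Like the results in \cite{SS}, our results concern the uniform law, and hence dense graphs. Since the proofs use the regularity lemma, they give no useful bounds for small $n$.
\end{remark}

\subsection{Related work}

For DAGs, Gillispie and Perlman \cite{GP} listed the classes on up to ten vertices, and Steinsky \cite{St} found the asymptotic number of essential DAGs. The questions studied here are those that Schmid and Sly \cite{SS} answered for DAGs. Other laws on DAGs are treated by Katz, Shanmugam, Squires and Uhler \cite{KSSU}, by Jahn, Eberhardt and Schulman \cite{JES}, and by Engel and Schmid \cite{ES}.

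Markov equivalence of MAGs is characterized in \cite{SR,ARS}, and Zhang \cite{Z} gave complete rules for finding the edge marks shared by a class. Computer counts of classes on few vertices appear in \cite{HE}. The closest asymptotic result is the lower bound of \cite{JES} mentioned above. It uses edges which can be deleted from an acyclic directed mixed graph without changing the model, and a MAG has no such edges.

Our strategy comes from extremal combinatorics. Kleitman and Rothschild \cite{KR} proved that almost all posets have three levels, and we use their idea of bounding atypical structures by deleting a few vertices. Counting by the regularity lemma goes back to Erd\H{o}s, Frankl and R\"odl \cite{EFR}; see \cite{BBS} for its combination with stability. Falgas-Ravry, O'Connell and Uzzell \cite{FOU} and Terry \cite{T} reduce approximate counting in general hereditary families to extremal problems for templates. These reductions do not solve the extremal problems. The new steps here are the layered construction, the solution of the extremal problems for MAGs and for tuples of equivalent MAGs, and the passage to the exact structure.

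\subsection{Outline of the paper}

In Section \ref{sec:layered}, we show that layered graphs are MAGs and that almost all of them are essential. This gives the lower bounds in Theorem \ref{thm:count}. In Section \ref{sec:templates}, we prove that the layered pattern is optimal among all templates, and that this is stable. Section \ref{sec:regularity} deduces that almost all MAGs are close to being layered. In Section \ref{sec:exact}, we remove the remaining defects and prove Theorems \ref{thm:count} and \ref{thm:structure}. Theorem \ref{thm:moments} is proved in Section \ref{sec:moments}.

Implicit constants are absolute unless a subscript indicates otherwise. We set $\mu:=2\gamma\alpha\approx0.2049$, and we will often use the identities
\begin{equation}\label{eq:ident}
\mu=\gamma\alpha_2-\alpha=2c-1 .
\end{equation}

\section{Layered MAGs and their equivalence classes}\label{sec:layered}

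We need two facts on Markov equivalence. An \textbf{unshielded collider} is a path $(w,v,u)$ on which $v$ is a collider and whose endpoints are non-adjacent. A \textbf{discriminating path} is a path $(x,q_1,\dots,q_p,v,y)$ with $p\geq1$, where $x,y$ are non-adjacent and every $q_i$ is a collider on the path and a parent of $y$.
\begin{itemize}
\item[(E1)] Equivalent MAGs have the same adjacencies and the same unshielded colliders \cite[Proposition 3.6]{ARS}.
\item[(E2)] Two MAGs with the same adjacencies, the same unshielded colliders and no discriminating paths are equivalent. This is a special case of the criterion in \cite{SR}; see also \cite[Theorem 3.7]{ARS}.
\end{itemize}
By definition, induced subgraphs of MAGs are MAGs. Moreover, a MAG contains neither of the following configurations on distinct vertices.
\begin{itemize}
\item[(F1)] A directed path with two or three edges from $u$ to $v$, together with $v\to u$ or $v\lr u$.
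\item[(F2)] A path $v\lr u\lr u'\lr v'$ with $u\to v'$ and $u'\to v$, where $v,v'$ are non-adjacent.
\end{itemize}

\begin{lemma}\label{lem:isMAG}
Every layered graph is a MAG.
\end{lemma}
\begin{proof}
Directed edges lead to later layers. Hence a directed path with more than one edge runs from $V_1$ to $V_3$. Since $\Lambda(1,3)=\{0,\sR\}$, the graph is ancestral.

Suppose that $(v,q_1,\dots,q_r,v')$ is an inducing path with $v,v'$ non-adjacent. Because of the arrowheads at $q_1$ and $q_r$, the vertex $q_1$ is an ancestor of $v'$ but not of $v$, and $q_r$ is an ancestor of $v$ but not of $v'$. Thus $r\geq2$, and neither endpoint is an ancestor of the other. This excludes $v\to q_1$ and $v'\to q_r$, so all edges of the path are bidirected. Both endpoints have parents, so they lie outside $V_1$. They are not both in $V_3$, so we may assume $v\in V_2$. Then $q_r\in V_1$, and $q_r\lr v'$ forces $v'\in V_2$. Now all $q_i$ lie in $V_1$, which contradicts $q_1\lr q_2$.
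\end{proof}

\begin{lemma}\label{lem:T}
A given partition is a layering of at most $2^{cn^2}$ graphs, and $T_n=\Theta(n^{-1}2^{cn^2+bn})$. Moreover, for some constant $C$, all $n$ and all $x\geq0$,
\[
\QQ_n\big(\max_i\big||V_i|-\alpha_in\big|\geq x\big)\leq C2^{-x^2/C}.
\]
\end{lemma}
\begin{proof}
Write $n_i=\alpha_in+d_i$. The logarithm of the number of graphs with given layers of these sizes is
\[
\binom n2+\gamma n_2(n_1+n_3)-\binom{n_1}2-\binom{n_3}2=cn^2-\frac{n_2}{2}-\Phi(d),
\]
where $\Phi(d):=(\gamma+\frac14)d_2^2+\frac14(d_1-d_3)^2$ is positive definite on the plane $d_1+d_2+d_3=0$. This proves the first claim. The multinomial coefficient equals $p(d)\prod_i\alpha_i^{-n_i}$, where $p(d)$ is a trinomial probability with parameters $\alpha_1,\alpha_2,\alpha_3$. By Stirling's formula, $p(d)=O(1/n)$ uniformly, and $p(d)=\Theta(1/n)$ when $\max_i|d_i|\leq2$. The summand in \eqref{eq:T} is $p(d)\,2^{cn^2+bn-\Phi(d)+O(|d|)}$. Summing over $d$ gives the other two claims.
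\end{proof}

\begin{lemma}\label{lem:essential}
With $\QQ_n$-probability $1-2^{-\Omega(n)}$, the following holds.
\begin{itemize}
\item[(a)] $V_1$ is the set of vertices without parents, and $V_3$ is the set of vertices without children.
\item[(b)] For all distinct $v,u$, there is a vertex $w\notin\{u,v\}$ with $w\lr v$ and $G(w,u)=0$.
\end{itemize}
Every MAG with property (b) is essential.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:T}, we may condition on layers of size at least $n/10$. No vertex of $V_1$ has a parent, and any other vertex has no parent with probability at most $(2/3)^{n/10}$. The same applies to $V_3$ and children. Every entry in the second row of $\Lambda$ contains $0$ and $\sB$. So for fixed $v,u$, each $w\in V_2\setminus\{u,v\}$ satisfies (b) independently with probability at least $1/9$. A union bound proves the first statement.

For the second, we apply two standard orientation rules; see \cite{Z}. Let $G$ satisfy (b), and let $G'\in M(G)$. By (E1), the two graphs have the same adjacencies. Consider an edge $\{v,u\}$ and take $w$ from (b). If the edge has an arrowhead at $v$ in $G$, then $(w,v,u)$ is an unshielded collider, so the arrowhead is present in $G'$. Hence $G'$ contains all arrowheads of $G$, and in particular $w\lr v$ holds in $G'$. If the edge had an arrowhead at $v$ only in $G'$, then $(w,v,u)$ would be an unshielded collider only in $G'$. Thus $G'=G$.
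\end{proof}

\section{Computation of the template weights}\label{sec:templates}

A \textbf{template} $L$ on $k$ nodes assigns to each pair of distinct nodes a list $L(i,j)\subseteq S$, where $L(j,i)$ is the mirror image of $L(i,j)$. Lists may be empty, but no list may contain both $\sR$ and $\sL$. We call $L$ \textbf{admissible} if neither (F1) nor (F2) can be formed on distinct nodes by taking the required states from the corresponding lists. Pairs not mentioned in a configuration impose no condition. We define the \textbf{weights} of a pair, of a node and of the template by
\[
g(i,j):=\log\max(|L(i,j)|,1)-1,\qquad D(i):=\sum_{j\neq i}g(i,j),\qquad \Gamma(L):=\frac12\sum_iD(i).
\]
Note that $g(i,j)\in\{-1,0,\gamma\}$. The goal of this section is the following result.

\begin{proposition}\label{pro:stability}
Every admissible template on $k$ nodes satisfies $\Gamma(L)\leq\mu k^2/2+O(k)$. Suppose further that $\delta>0$ is sufficiently small, $k\geq\delta^{-2}$ and $\Gamma(L)\geq(\mu/2-\delta^2)k^2$. Then the nodes can be partitioned into sets $I_1,I_2,I_3$ with $|I_t|=\alpha_tk+O(\delta k)$, such that the inclusion $L(i,j)\subseteq\Lambda(t,t')$, for $i\in I_t$ and $j\in I_{t'}$, fails for only $O(\delta k^2)$ pairs.
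\end{proposition}

Fix an admissible template. We write $i\Rightarrow j$ if $\{\sR,\sB\}\subseteq L(i,j)$, and in this case we call $i$ and $j$ \textbf{neighbors}. Set
\[
N^+(i):=\{j\colon i\Rightarrow j\},\quad N^-(i):=\{j\colon j\Rightarrow i\},\quad N(i):=N^+(i)\cup N^-(i),\quad d(i):=|N(i)|.
\]
A pair is \textbf{rigid} if its list has at most one element, and a set of nodes is rigid if all of its pairs are. Let $r(i)$ be the number of rigid pairs containing $i$. Only pairs of neighbors can have positive weight, so
\begin{equation}\label{eq:degree}
D(i)\leq\gamma d(i)-r(i).
\end{equation}

\begin{lemma}\label{lem:local}
The following holds for distinct nodes $i,j,l,m$.
\begin{enumerate}
\item If $i\Rightarrow l\Rightarrow j$, then $L(i,j)\subseteq\{0,\sR\}$. If moreover $m\in N(i)\cap N(j)$, then $i\Rightarrow m\Rightarrow j$.
\item If $i,j\in N^+(l)$ or $i,j\in N^-(l)$, then $L(i,j)\subseteq\{0,\sB\}$.
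\item If $l,m\in N^+(i)\cap N^+(j)$, then $L(i,j)\subseteq\{0\}$ or $L(l,m)\subseteq\{\sB\}$.
\end{enumerate}
In particular, the graph of neighbors is triangle-free.
\end{lemma}
\begin{proof}
The first claim in (1) follows from (F1). For the second, if $j\Rightarrow m$, we can form $i\to l\to j\to m$ with $i\lr m$. If $m\Rightarrow i$, we can form $m\to i\to l\to j$ with $m\lr j$. Both are instances of (F1). For (2), suppose by symmetry that $\sR\in L(i,j)$. Then we can form $l\to i\to j$ with $l\lr j$, or $i\to j\to l$ with $i\lr l$. For (3), if $\sB\in L(i,j)$ and $0\in L(l,m)$, we can form (F2) on the path $l\lr i\lr j\lr m$. Together with (2), this gives (3). Triangles are excluded by (1) and (2).
\end{proof}

The next lemma is the key step. It is a minimum degree argument in the spirit of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}, and it is useful because $\gamma/3<1/5<\mu$.

\begin{lemma}\label{lem:key}
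Suppose that $k\geq100$ and $D(i)\geq k/5$ for all $i$. Then there is a node $z$ such that $N^+(z)$ and $N^-(z)$ are both rigid.
\end{lemma}
\begin{proof}
Choose $z$ with $r(z)$ minimal, and suppose that $N^+(z)$ or $N^-(z)$ contains a pair $\{u,u'\}$ which is not rigid. By Lemma \ref{lem:local}(1), there is no $l$ with $u\Rightarrow l\Rightarrow u'$ or $u'\Rightarrow l\Rightarrow u$, as $z$ would have to be such a node as well. Hence $N(u)\cap N(u')$ is the union of the two sets
\[
N^+(u)\cap N^+(u')\qquad\text{and}\qquad N^-(u)\cap N^-(u').
\]
Both are rigid by Lemma \ref{lem:local}(3). One of them contains $z$, and therefore has at most $r(z)+1\leq r(u)+1$ elements. Let $w$ be an element of the other one, or $w=z$ if it is empty. This set has at most $r(w)+1$ elements. As there are no triangles, $N(w)$ is disjoint from $N(u)\cup N(u')$. We obtain
\[
d(u)+d(u')+d(w)\leq k+r(u)+r(w)+2 .
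\]
On the other hand, \eqref{eq:degree} and $\gamma<1$ give $d(i)\geq k/(5\gamma)+r(i)$ for all $i$. Thus $3k/(5\gamma)\leq k+2$. This is false for $k\geq100$, since $3/(5\gamma)>1.025$.
\end{proof}

For such a node $z$, let $I_1:=N^-(z)$ and $I_3:=N^+(z)$, and let $I_2$ consist of all other nodes. The sets $I_1$ and $I_3$ are rigid, and their nodes have neighbors only in $I_2$. Hence
\begin{equation}\label{eq:three}
D(z)\leq\gamma(|I_1|+|I_3|),\qquad D(i)\leq\gamma|I_2|-|I_t|+1-\gamma|I_2\setminus N(i)|
\end{equation}
for all $t\in\{1,3\}$ and $i\in I_t$.

\begin{proof}[Proof of Proposition \ref{pro:stability}]
We first claim that for $k\geq100$, some node has $D(i)\leq\mu k+1$. Otherwise Lemma \ref{lem:key} applies, and \eqref{eq:three} gives $|I_1|+|I_3|\geq2\alpha k$. A node $i$ in the larger of these two sets then has $D(i)\leq(\gamma\alpha_2-\alpha)k+1=\mu k+1$, a contradiction. Deleting nodes one at a time yields $\Gamma(L)\leq\mu k^2/2+O(k)$.

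For the second statement, we repeatedly delete a node of weight less than $(\mu-\delta)m$, where $m$ is the current number of nodes, until there is none. If $m$ nodes remain, the first statement shows that
\[
\Gamma(L)\leq\frac{\mu m^2}{2}+\frac{(\mu-\delta)(k^2-m^2)}{2}+O(k)=\frac{\mu k^2}{2}-\frac{\delta(k^2-m^2)}{2}+O(k).
\]
By our assumptions, $k-m=O(\delta k)$. The deleted nodes can be put into $I_2$ at the end. So it suffices to find the partition when $k\geq1/\delta$ and $D(i)\geq(\mu-\delta)k$ for all $i$.

For small $\delta$, Lemma \ref{lem:key} applies. Take $z,I_1,I_2,I_3$ as above. The first bound in \eqref{eq:three} gives $|I_2|\leq\alpha_2k+O(\delta k)$. The second one, with \eqref{eq:ident}, then gives $|I_1|,|I_3|\leq\alpha k+O(\delta k)$. The three sizes sum to $k$, so $|I_t|=\alpha_tk+O(\delta k)$ for all $t$. Inserting this into \eqref{eq:three}, we get
\[
|I_2\setminus N(i)|=O(\delta k)\qquad\text{for all } i\in I_1\cup I_3 .
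\]
Let $i\in I_1$ and $j\in I_3$. Since $i\Rightarrow z\Rightarrow j$, Lemma \ref{lem:local}(1) shows that $L(i,j)\subseteq\Lambda(1,3)$, and that $i\Rightarrow x\Rightarrow j$ for every common neighbor $x$. Hence $N^+(i)$ and $N^-(j)$ each contain all but $O(\delta k)$ nodes of $I_2$. This settles the pairs between different parts.

Now fix $i_0\in I_1$ and let $Y:=N^+(i_0)\subseteq I_2$. By Lemma \ref{lem:local}(2), all lists within $Y$ are contained in $\Lambda(2,2)$, which settles the pairs within $I_2$. A node $x\in Y$ has no neighbors in $Y$, so $d(x)\leq2\alpha k+O(\delta k)$, and \eqref{eq:degree} gives $r(x)=O(\delta k)$. For distinct $i,i'\in I_1$, the set $Y\cap N^+(i)\cap N^+(i')$ has at least $k/2$ nodes, so it contains a pair which is not rigid. Lemma \ref{lem:local}(3) yields $L(i,i')\subseteq\{0\}$. For distinct $j,j'\in I_3$, the set $Y\cap N^-(j)\cap N^-(j')$ also contains such a pair, and we obtain $L(j,j')\subseteq\{\sB\}$.
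\end{proof}

\section{A decomposition of MAGs by templates}\label{sec:regularity}

We now assign an admissible template to every large MAG. For disjoint sets $U,U'$ and $s\in S$, the density of $s$ is the fraction of $(u,u')\in U\times U'$ with $G(u,u')=s$. The pair $(U,U')$ is \textbf{$\xi$-regular} if none of the four densities changes by more than $\xi$ when we pass to subsets of sizes at least $\xi|U|$ and $\xi|U'|$. We use two standard results.

\emph{Regularity lemma.} For every $\xi>0$, there is $K$ such that every mixed graph on $n\geq K$ vertices has a partition $U_1,\dots,U_k$, with $1/\xi\leq k\leq K$ and part sizes differing by at most one, in which all but $\xi k^2$ pairs of parts are $\xi$-regular. This is the regularity lemma for directed graphs \cite{AS}, with a bidirected edge read as two opposite arcs.

\emph{Embedding lemma.} For every $\eta>0$, the following holds when $\xi$ is small enough. Take at most four distinct parts, and prescribe states for some pairs of them. Suppose that each of these pairs is $\xi$-regular and that its prescribed state has density at least $\eta$. Then one can choose a vertex from each part so that all prescribed states occur. This is the usual embedding lemma \cite{KS}, applied to the graph of vertex pairs which have the prescribed state.

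Fix a small $\eta>0$, and a corresponding $\xi\leq\eta^2$. For $n$ large, fix a partition as above for each $G\in\cA_n$. Let $L(i,j)$ be the set of states of density at least $\eta$ between $U_i$ and $U_j$, provided that the pair is $\xi$-regular and this set does not contain both $\sR$ and $\sL$. Otherwise, let $L(i,j):=\emptyset$. By the embedding lemma, $L$ is admissible. We call $(U_1,\dots,U_k,L)$ the \textbf{sketch} of $G$. There are $2^{O_\eta(n)}$ possible sketches. A pair of vertices is \textbf{exceptional} for $G$ if it lies within one part, or if its state is not in the corresponding list.

We write $h(x):=x\log(1/x)$. For small $x$, there are at most $2^{O(h(x))N}$ ways to select $O(xN)$ out of $N$ objects and to give each of them one of boundedly many labels.

\begin{lemma}\label{lem:sketch}
For $n$ sufficiently large in terms of $\eta$, every $G\in\cA_n$ has $O(\eta n^2)$ exceptional pairs. The number of MAGs with a given sketch is at most
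\[
2^{\,n^2\left(1/2+\Gamma(L)/k^2+O(h(\eta))\right)} .
\]
\end{lemma}
\begin{proof}
Consider the regular pairs of parts in which both $\sR$ and $\sL$ have density at least $\eta$. They form a graph without four-cycles, as otherwise the embedding lemma gives a directed cycle in $G$. So there are $O(k^{3/2})=O(\eta k^2)$ of them \cite{KST}. The irregular pairs, the pairs within parts and the states of density below $\eta$ also account for $O(\eta n^2)$ vertex pairs. This proves the first claim. To specify $G$, we choose its exceptional pairs and their states, in at most $2^{O(h(\eta))n^2}$ ways. The remaining states can be chosen in at most $\prod_{i<j}2^{(1+g(i,j))|U_i||U_j|}$ ways.
\end{proof}

Given a partition $(V_1,V_2,V_3)$, call a pair $u\in V_i$, $v\in V_j$ \textbf{wrong} if $G(u,v)\notin\Lambda(i,j)$. The partition is an \textbf{$\varepsilon$-layering} of $G$ if there are at most $\varepsilon n^2$ wrong pairs, and $||V_i|-\alpha_in|\leq\varepsilon n$ for all $i$.

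\begin{proposition}\label{pro:rough}
For every $\varepsilon>0$, there is $\delta'>0$ such that for all sufficiently large $n$, at most $2^{(c-\delta')n^2}$ graphs in $\cA_n$ have no $\varepsilon$-layering.
\end{proposition}
\begin{proof}
Choose $\delta$ small in terms of $\varepsilon$, and then $\eta\leq\delta$ small in terms of $\delta$. Note that $k\geq\delta^{-2}$. By Lemma \ref{lem:sketch} and \eqref{eq:ident}, the sketches with $\Gamma(L)<(\mu/2-\delta^2)k^2$ account for at most $2^{(c-\delta^2/2)n^2}$ graphs. For any other sketch, take $I_1,I_2,I_3$ from Proposition \ref{pro:stability}, and let $V_t:=\bigcup_{i\in I_t}U_i$. Then $|V_t|=\alpha_tn+O(\delta n)$, and there are $O((\delta+\eta)n^2)$ wrong pairs.
\end{proof}

\section{Counting the number of MAGs and MECs}\label{sec:exact}

We write $a_n:=|\cA_n|$. In this section, we prove the following upper bound.

\begin{proposition}\label{pro:upper}
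We have $a_n\leq(1+O(2^{-n/50}))\,T_n$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:structure} using Proposition \ref{pro:upper}]
Let $\mathcal{L}_n$ be the set of graphs which have a layering such that (a) and (b) in Lemma \ref{lem:essential} hold. By (a), this layering is determined by the graph. Hence Lemmas \ref{lem:isMAG} and \ref{lem:essential} give
\[
(1-2^{-\Omega(n)})T_n\leq|\mathcal{L}_n|\leq|\cM_n^{\rm Ess}|\leq|\cM_n|\leq a_n .
\]
With Proposition \ref{pro:upper} and Lemma \ref{lem:T}, this proves Theorem \ref{thm:count}. Each graph in $\mathcal{L}_n$ has probability $1/a_n$ under $\PP_n$, and at least $1/T_n$ under $\QQ_n$. So the total variation distance is at most $1-|\mathcal{L}_n|/\max(a_n,T_n)\leq2^{-\Omega(n)}$. The rest of Theorem \ref{thm:structure} follows from Lemmas \ref{lem:T} and \ref{lem:essential}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:selection}]
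Let $U$ be the set of endpoints of undirected edges, and suppose that $|U|=j\geq2$. As there are no arrowheads in $U$, each pair meeting $U$ has at most two possible states. Deleting $U$ leaves a MAG without undirected edges. Set $\tilde a_m:=a_m2^{-\binom m2}$. By Theorem \ref{thm:count} and \eqref{eq:ident}, there is $C$ with $\tilde a_{m-1}\leq C2^{-\mu m}\tilde a_m$ for all $m\geq1$. So the number of MAGs with an undirected edge, divided by $a_n$, is at most
\[
\sum_{j=2}^n\binom nj\frac{\tilde a_{n-j}}{\tilde a_n}\leq\sum_{j=2}^n\big(Cn2^{-\mu n/2}\big)^j\leq2^{-\Omega(n)} .
\]
Each such graph changes the number of classes, and the number of classes of size one, by at most one.
\end{proof}

We prove Proposition \ref{pro:upper} in three steps. We first restrict to graphs in which all permitted patterns on three vertices are abundant. We then show that a vertex which does not behave like a vertex of one of the layers can be attached in exponentially fewer ways. Finally, we show the same for two vertices whose state is not permitted by $\Lambda$.

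\subsection{Rich layerings}

Let $\theta>0$ be a small constant, to be fixed in Section \ref{sec:combine}, and set $\tau:=\theta^2/1000$. Let $\varepsilon\leq\theta\tau/2$ be sufficiently small in terms of $\theta$, and let $n$ be sufficiently large. An $\varepsilon$-layering of $G$ is \textbf{rich} if the following holds. Let $W_1,W_2,W_3$ be any sets of size at least $\theta n$, not necessarily disjoint, with each $W_p$ contained in one layer $V_{t_p}$. Let $s_{pp'}\in\Lambda(t_p,t_{p'})$ for $p<p'$. Then there are at least $\tau n^2$ triples of distinct vertices $w_p\in W_p$ with $G(w_p,w_{p'})=s_{pp'}$ for all $p<p'$, no two of which share more than one vertex. Taking $W_3=V_2$, we see in particular that each state in $\Lambda(t_1,t_2)$ occurs at least $\tau n^2$ times between $W_1$ and $W_2$.

\begin{lemma}\label{lem:rich}
There is $\delta>0$ such that at most $2^{(c-\delta)n^2}$ graphs in $\cA_n$ have no rich $\varepsilon$-layering.
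\end{lemma}
\begin{proof}
By Proposition \ref{pro:rough}, it suffices to count graphs with an $\varepsilon$-layering that is not rich. There are $2^{O(n)}$ choices for the partition, and for the sets and states for which richness fails. Fix them. Choose disjoint subsets of $W_1,W_2,W_3$ of size $m:=\lfloor\theta n/3\rfloor$, and index each by $\mathbb{Z}/m\mathbb{Z}$. No two of the $m^2$ triples $(x,y,x+y)$ share a pair. In a uniformly random graph with the given layering, each of them has the prescribed states independently with probability at least $1/27$. As $m^2/27\geq4\tau n^2$, Chernoff's bound shows that fewer than $2\tau n^2$ of them do so with probability at most $e^{-\tau n^2/2}$.

If richness fails for $G$, then correcting its at most $\varepsilon n^2\leq\tau n^2$ wrong pairs gives a layered graph in this unlikely event. Each layered graph arises in this way from at most $2^{O(h(\varepsilon))n^2}$ graphs. By Lemma \ref{lem:T}, the total count is at most $2^{cn^2+O(h(\varepsilon))n^2+O(n)}e^{-\tau n^2/2}$, which suffices when $\varepsilon$ is small.
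\end{proof}

We cannot afford a union bound over all $3^n$ partitions when we reattach a deleted vertex. The next lemma avoids it.

\begin{lemma}\label{lem:recover}
Let $Z\subseteq[n]$ with $|Z|\leq2$, and let $H$ be a mixed graph on $[n]\setminus Z$. At most $2^{O(h(\theta))n}$ partitions are a rich $\varepsilon$-layering of some $G$ with $G-Z=H$.
\end{lemma}
\begin{proof}
Consider such a graph and partition. Fewer than $\theta n$ vertices of $V_2$ have fewer than $\tau n$ parents, as otherwise richness fails between $V_1$ and these vertices. The same holds for $V_3$. Every directed edge into $V_1$ is wrong, so at most $2\varepsilon n/\tau\leq\theta n$ vertices of $V_1$ have at least $\tau n/2$ parents. Thus $V_1$ differs in at most $3\theta n+2$ vertices from the set of vertices with fewer than $\tau n/2$ parents in $H$. In the same way, using children, $H$ determines $V_3$ up to $3\theta n+2$ vertices.
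\end{proof}

\subsection{Good and bad vertices}

Fix a MAG $G$ with a rich $\varepsilon$-layering. The \textbf{profile} of a vertex $v$ consists of the three sets
\[
P_i:=\big\{s\in S\colon G(v,u)=s\text{ for at least $\theta n$ vertices }u\in V_i\setminus\{v\}\big\},
\]
which are non-empty for small $\theta$. We call $v$ \textbf{good}, of \textbf{type} $t$, if $P_i=\Lambda(t,i)$ for all $i$. If there is no such $t$, we call $v$ \textbf{bad}. By \eqref{eq:ident}, every row $t$ of $\Lambda$ satisfies
\begin{equation}\label{eq:row}
\sum_{i}\alpha_i\log|\Lambda(t,i)|=2c .
\end{equation}

\begin{lemma}\label{lem:bad}
The profile of a bad vertex satisfies $\sum_i\alpha_i\log|P_i|\leq2c-1/10$.
\end{lemma}
\begin{proof}
Richness and (F1) give three rules for the profile of any vertex $v$.
\begin{itemize}
\item[(R1)] If $i<j$ and $\sR\in P_i$, then $P_j\subseteq\{0,\sR\}$.
\item[(R2)] If $i<j$ and $\sL\in P_j$, then $P_i\subseteq\{0,\sL\}$.
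\item[(R3)] If $i=2$ or $j=2$, we cannot have both $\sL\in P_i$ and $\sR\in P_j$.
\end{itemize}
Indeed, if one of them fails, we find $u\in V_i$ and $u'\in V_j$ which form (F1) with the directed path $v\to u\to u'$, $u\to u'\to v$ or $u\to v\to u'$, respectively. By (R3), the set $P_2$ does not contain both $\sR$ and $\sL$. This leaves four cases.

\emph{Case 1: $P_2=\{0,\sR,\sB\}$.} By (R1), $P_3\subseteq\{0,\sR\}$ and $\sR\notin P_1$. By (R3), $\sL\notin P_1$. If $\sB\in P_1$, richness gives $u\in V_1$ and non-adjacent $x,x'\in V_2$ with $x\lr v\lr u\lr x'$, $v\to x'$ and $u\to x$. This is (F2), so $P_1=\{0\}$. As $v$ is not of type $1$, we have $|P_3|=1$, and the sum equals $2c-\alpha$.

\emph{Case 2: $P_2=\{0,\sL,\sB\}$.} By (R2), $P_1\subseteq\{0,\sL\}$ and $\sL\notin P_3$. By (R3), $\sR\notin P_3$. If $0\in P_3$, richness gives $x,x'\in V_2$ and a vertex $u\in V_3$ not adjacent to $v$, with $v\lr x\lr x'\lr u$, $x\to u$ and $x'\to v$. This is (F2), so $P_3=\{\sB\}$. As $v$ is not of type $3$, we have $|P_1|=1$, and the sum equals $2c-\alpha$.

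\emph{Case 3: $|P_2|=2$.} Neither $P_1$ nor $P_3$ contains both $\sR$ and $\sL$, since the three rules would then give $P_2\subseteq\{0\}$. Suppose that $|P_1|=|P_3|=3$. Then both sets contain $\sB$, so (R1) and (R2) give $P_1=\{0,\sL,\sB\}$ and $P_3=\{0,\sR,\sB\}$. Now (R3) gives $P_2=\{0,\sB\}$, and $v$ is of type $2$, a contradiction. Hence one of $P_1,P_3$ has at most two elements, and the sum is at most $2c-\gamma\alpha$.

\emph{Case 4: $|P_2|=1$.} The sum is at most $4\alpha<2c-1/2$.

Since $\alpha>\gamma\alpha>1/10$, the claim follows.
\end{proof}

\subsection{Edges between good vertices}

For distinct vertices $v,v'$, let $J_i$ be the set of $(s,s')\in S^2$ such that at least $\theta n$ vertices $u\in V_i\setminus\{v,v'\}$ have $G(v,u)=s$ and $G(v',u)=s'$. These sets are non-empty for small $\theta$, and we call them the \textbf{joint profile} of $v,v'$.

\begin{lemma}\label{lem:pair}
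Let $v,v'$ be good vertices of types $t,t'$ with $G(v,v')\notin\Lambda(t,t')$. Then
\[
\sum_i\alpha_i\log|J_i|\leq4c-1/40 .
\]
\end{lemma}
\begin{proof}
We have $J_i\subseteq\Lambda(t,i)\times\Lambda(t',i)$, and each product has at most nine elements. By \eqref{eq:row} and $\alpha\log(9/8)>1/40$, it suffices to show that one of these inclusions is strict. Suppose that all three are equalities.

If the edge is directed, we may assume that $v\to v'$, and then $t\geq t'$. If $t'=1$, there is $x\in V_2$ with $v'\to x$ and $v\lr x$. If $t=3$, there is $x\in V_2$ with $x\to v$ and $x\lr v'$. Otherwise $t=t'=2$, and there is $x\in V_3$ with $v'\to x$ and $v\lr x$. Each case gives (F1).

If $v\lr v'$ and $t\neq t'$, we may assume that $(t,t')=(1,3)$. There is $x\in V_2$ with $v\to x\to v'$, which gives (F1). If $v\lr v'$ and $t=t'$, then $t=1$. By richness, there are non-adjacent $x,x'\in V_2$ with $x\lr v\lr v'\lr x'$, $v\to x'$ and $v'\to x$. This is (F2).

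Finally, if $v,v'$ are non-adjacent, then $t=t'=3$. By richness, there are $x,x'\in V_2$ with $v\lr x\lr x'\lr v'$, $x\to v'$ and $x'\to v$. This is again (F2).
\end{proof}

\subsection{Combining the estimates}\label{sec:combine}

\begin{proof}[Proof of Proposition \ref{pro:upper}]
There are at most $T_n$ layered graphs. Let $G\in\cA_n$ be a graph which is not layered, but has a rich $\varepsilon$-layering. Then $G$ has a bad vertex or a pair as in Lemma \ref{lem:pair}, since otherwise the partition by types would be a layering. Let $Z$ consist of this vertex or pair, and set $j:=|Z|$.

We specify $G$ as follows. There are at most $n^ja_{n-j}$ choices for $Z$ and $G-Z$. By Lemma \ref{lem:recover}, there are then at most $2^{O(h(\theta))n}$ choices for the rich $\varepsilon$-layering. The profile or joint profile of $Z$, and the state within $Z$, can be chosen in $O(1)$ ways. At most $48\theta n$ vertices are attached to $Z$ in a way that is not listed in this profile. These vertices and their attachments can be chosen in at most $2^{O(h(\theta))n}$ ways. By Lemmas \ref{lem:bad} and \ref{lem:pair}, all other vertices can be attached to $Z$ in at most $2^{(2jc-1/40+O(\varepsilon))n}$ ways.

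The implicit constants are absolute, and $\varepsilon\leq\theta$. So we can fix $\theta$ small enough that, together with Lemma \ref{lem:rich}, we get for all large $n$
\[
a_n\leq T_n+2^{(c-\delta)n^2}+2^{(2c-1/50)n}a_{n-1}+2^{(4c-1/50)n}a_{n-2}.
\]
By Lemma \ref{lem:T}, we have $T_{n-j}/T_n=O(2^{-2jcn})$ for $j\in\{1,2\}$. Thus $\rho_n:=a_n/T_n$ satisfies
\[
\rho_n\leq1+O(2^{-n/50})\,(1+\rho_{n-1}+\rho_{n-2}).
\]
By induction, the sequence $\rho_n$ is bounded. Inserting this into the right-hand side completes the proof.
\end{proof}

\section{Moments of the MEC size of a uniformly sampled MAG}\label{sec:moments}

Fix an integer $q\geq1$, and set $\mu_q:=q^2/(2q+1)$, so that $(1+\mu_q)/2=(q+1)^2/(4q+2)$. In view of Theorem \ref{thm:count}, Theorem \ref{thm:moments} is equivalent to
\begin{equation}\label{eq:goal}
\sum_{C\in\cM_n}|C|^{q+1}=2^{(1+\mu_q+o(1))n^2/2}.
\end{equation}

\subsection{Construction of large classes}\label{sec:large}

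Split $[n]$ into sets $V_2$ and $V_3$ of sizes $n_2=n-n_3$ and $n_3=\lfloor qn/(2q+1)\rfloor$. Place an arbitrary bidirected graph $H$ on $V_2$ and a bidirected clique on $V_3$. Join each $v\in V_2$ to each $u\in V_3$ by either $v\to u$ or $v\lr u$. The result is layered with $V_1=\emptyset$, so it is a MAG.

All non-adjacent pairs lie in $V_2$. Hence on every path $(w,v,u)$ with non-adjacent endpoints, $v$ is a collider. Every vertex with a parent is adjacent to all other vertices, so there is no discriminating path. By (E2), the $2^{n_2n_3}$ graphs with the same $H$ are equivalent. By (E1), different graphs $H$ give different classes. The sum in \eqref{eq:goal} is therefore at least
\[
2^{\binom{n_2}{2}+(q+1)n_2n_3}=2^{\frac{(q+1)^2}{4q+2}n^2+O_q(n)} .
\]

\subsection{On the number of undetermined edges}

For the upper bound, fix a small $\eta>0$ and recall the sketches from Section \ref{sec:regularity}. In a template, we call a pair $i\Rightarrow j$ \textbf{free} if there is no third node $l$ with $\sB\in L(l,i)$ and $0\in L(l,j)$.

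\begin{lemma}\label{lem:agree}
Let $G,G'$ be equivalent MAGs with the same sketch, and suppose that $\{i,j\}$ is not a free pair. Among the pairs in $U_i\times U_j$ which are exceptional for neither graph, at most $4\xi|U_i||U_j|$ have different states in $G$ and $G'$.
\end{lemma}
\begin{proof}
The two graphs have the same adjacencies. If $i,j$ are not neighbors, then $L(i,j)$ contains at most one state other than $0$, and the claim follows. So assume that $i\Rightarrow j$, and take $l$ with $\sB\in L(l,i)$ and $0\in L(l,j)$. These two lists are non-empty, so the corresponding pairs of parts are regular in both graphs.

Call $(v,u)\in U_i\times U_j$ witnessed in $G$ if some $w\in U_l$ has $w\lr v$ and $G(w,u)=0$. By regularity, all but $\xi|U_i|$ vertices $v$ are joined by bidirected edges to at least $(\eta-\xi)|U_l|\geq\xi|U_l|$ vertices of $U_l$. For each such $v$, again by regularity, all but $\xi|U_j|$ vertices $u$ are non-adjacent to one of them. The same holds in $G'$. So all but $4\xi|U_i||U_j|$ pairs are witnessed in both graphs.

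Suppose that such a pair is exceptional for neither graph, and that its states differ. Then $v\lr u$ in one graph and $v\to u$ in the other. A witness in the former graph gives an unshielded collider which is absent from the latter. This contradicts (E1).
\end{proof}

On a free pair, $q+1$ equivalent graphs have at most $2^{q+1}$ joint states, plus one if the list contains $0$. Accordingly, we set $\beta:=\log(2^{q+1}+1)-1$ and
\[
g_q(i,j):=\begin{cases}
\beta&\text{if the pair is free and }0\in L(i,j),\\
q&\text{if the pair is free and }0\notin L(i,j),\\
g(i,j)&\text{otherwise.}
\end{cases}
\]
We define $D_q$ and $\Gamma_q$ from $g_q$ in the same way as $D$ and $\Gamma$ from $g$.

\begin{lemma}\label{lem:qweight}
Every admissible template on $k$ nodes satisfies $\Gamma_q(L)\leq\mu_qk^2/2+O_q(k)$.
\end{lemma}
\begin{proof}
When a node is deleted, the remaining free pairs stay free, and no remaining weight decreases. By induction, it thus suffices to find a node with $D_q(i)\leq\mu_qk+1$. Suppose first that there is no free pair. As the graph of neighbors is triangle-free, some node has $d(i)\leq k/2$. Then $D_q(i)\leq\gamma k/2\leq k/3\leq\mu_qk$.

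Now let $i\Rightarrow j$ be free, and write $d:=d(i)$. For $l\in N(i)\setminus\{j\}$, Lemma \ref{lem:local} shows that $L(l,j)$ is contained in $\{0,\sR\}$ or in $\{0,\sB\}$. Since $\sB\in L(l,i)$, freeness gives $0\notin L(l,j)$. Hence
\begin{equation}\label{eq:freerigid}
\{l,j\}\text{ is rigid for all }l\in N(i)\setminus\{j\}.
\end{equation}
In particular, $r(j)\geq d-1$. Moreover, $d(j)\leq k-d$, as there are no triangles.

If no free pair has $0$ in its list, then all weights are at most $q$. So $D_q(i)\leq qd$ and $D_q(j)\leq q(k-d)-d+1$. This yields
\[
(q+1)D_q(i)+qD_q(j)\leq q^2k+q ,
\]
and one of $i,j$ has the required property.

Otherwise, choose the free pair $i\Rightarrow j$ with $0\in L(i,j)$. Let $F\subseteq N(j)$ be the set of nodes which form a free pair with $j$, and let $f:=|F|\leq k-d$. We claim that $\{i,l\}$ is rigid for all $l\in F\setminus\{i\}$. If $j\Rightarrow l$, this is \eqref{eq:freerigid} for the free pair $j\Rightarrow l$. If $l\Rightarrow j$, then $L(i,l)\subseteq\{0,\sB\}$ by Lemma \ref{lem:local}(2). As $l\Rightarrow j$ is free and $0\in L(i,j)$, we also have $\sB\notin L(i,l)$. This proves the claim, and we obtain
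\[
D_q(i)\leq\beta d-f+1,\qquad D_q(j)\leq\beta f+\gamma(k-d-f)-d+1 .
\]
Note that $\beta-1\leq q-1+\log(5/4)<q-1/2<2\mu_q$ and $\gamma<2/3\leq2\mu_q$. Therefore
\[
D_q(i)+D_q(j)\leq(\beta-1)(d+f)+\gamma(k-d-f)+2\leq2\mu_qk+2 ,
\]
and again one of $i,j$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The lower bound in \eqref{eq:goal} was shown in Section \ref{sec:large}. Let $N=2^{O_\eta(n)}$ be the number of sketches, and let $C_\sigma$ be the set of graphs in a class $C$ with sketch $\sigma$. By convexity,
\[
\sum_{C\in\cM_n}|C|^{q+1}\leq N^q\sum_\sigma\sum_{C\in\cM_n}|C_\sigma|^{q+1}.
\]
The inner sum counts tuples $(G_0,\dots,G_q)$ of equivalent MAGs with sketch $\sigma$. In such a tuple, mark each vertex pair which is exceptional for one of the graphs. Also mark each vertex pair on which the graphs disagree although its two parts do not form a free pair. By Lemmas \ref{lem:sketch} and \ref{lem:agree}, there are $O_q(\eta n^2)$ marked pairs. They can be chosen, together with their states in all graphs, in at most $2^{O_q(h(\eta))n^2}$ ways. An unmarked pair in $U_i\times U_j$ has at most $2^{1+g_q(i,j)}$ joint states. By Lemma \ref{lem:qweight} and $k\geq\eta^{-2}$, the inner sum is at most
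\[
2^{\,n^2\left((1+\mu_q)/2+O_q(h(\eta))\right)}
\]
for large $n$. Letting first $n\to\infty$ and then $\eta\to0$ gives \eqref{eq:goal}.
\end{proof}

\end{document}
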